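\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\tc}{\mathbf{TC}}
\newcommand{\cat}{\mathbf{cat}}
\newcommand{\rk}{\mathbf{wrk}}
\newcommand{\fw}{\operatorname{w}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\UConf}{\operatorname{UConf}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Configuration spaces of planar and one-dimensional sets]{Configuration Spaces of Planar Sets and One-Dimensional Spaces are Aspherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all configuration spaces of an arbitrary subset of the plane, and of an arbitrary one-dimensional Hausdorff space, are aspherical, and that the corresponding braid groups are torsion-free. The same holds for every subset of a connected surface, except for the whole sphere and the whole projective plane. No local hypotheses are needed. We also estimate, and in many cases compute, the topological complexity of collision-free motion on one-dimensional Peano continua. Unlike for finite graphs, it can grow linearly with the number of robots, at an arbitrarily high rate.
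\end{abstract}

\maketitle

\section{Introduction}

Suppose that $k$ robots move in a space $X$ and are not allowed to meet. Can a family of their positions, parametrized by a sphere of dimension at least two, always be contracted without collisions? The question concerns the \emph{configuration space}
\[\Conf_k(X)=\{(x_1,\dots,x_k)\in X^k\mid x_i\neq x_j\text{ for }i\neq j\}\]
and its quotient $\UConf_k(X)$ by the symmetric group. It asks whether these spaces are \emph{aspherical}, that is, whether their homotopy groups $\pi_n$ vanish for all $n\geq 2$ and all basepoints. The fundamental groups of $\UConf_k(X)$ are the \emph{braid groups} of $X$.

The answer is positive for the two classical kinds of workspace. Fadell and Neuwirth \cite{FN} proved this for surfaces other than $S^2$ and $\bbr P^2$, and Ghrist \cite{Ghrist} and Abrams \cite{Abrams} proved it for graphs. An and Park \cite{AnPark} studied finite complexes that embed in a surface. They showed that, with the same two exceptions, the braid groups are torsion-free, and they observed that their decompositions of such complexes respect asphericity. All of these arguments use a local product or cone structure. In its absence, even the case $k=1$ is a substantial theorem. It is due to Curtis and Fort \cite{CF1} for one-dimensional spaces and to Cannon, Conner and Zastrow \cite{CCZ} for planar sets (see also \cite{Kent}).

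Our principal results extend the last two theorems to any number of robots. They apply, for instance, to the Menger curve, the Sierpinski carpet, and the complement of any set of obstacles in the plane.

\begin{theorem}\label{main1}
Let $X$ be a one-dimensional Hausdorff space or an arbitrary subset of a connected surface $M$. If $M$ is $S^2$ or $\bbr P^2$, assume that $X\neq M$. Then $\Conf_k(X)$ and $\UConf_k(X)$ are aspherical for every $k\geq 1$.
\end{theorem}

\begin{theorem}\label{main2}
If $X$ is as in Theorem \ref{main1}, then all braid groups of $X$ are torsion-free.
\end{theorem}

The usual polyhedral approximations are poorly suited to these statements. A map from $X$ onto an approximating graph creates collisions, while passing to a neighborhood of $X$ in a surface kills braids, even when $X$ is a tree. The planar case also differs from the one-dimensional case, since some planar Peano continua are not homotopy equivalent to any one-dimensional space \cite{CCZ}. We therefore approximate the motion of each robot separately. Up to an arbitrarily small homotopy, a sphere of positions of one robot factors through a surface with a finite graph attached to its boundary. The graph depends on the robot and is not embedded in $X$, but the surface is embedded and is common to all robots. This turns out to be enough for an induction on $k$. The theorems of \cite{CF1,CCZ} are used in the proof.

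Our third result concerns motion planning. Brazas and Pave\v si\'c \cite{BP} studied the Lusternik-Schnirelmann category $\cat$ and the topological complexity $\tc$ of one-dimensional Peano continua, using normalized definitions based on closed filtrations. Their answers are expressed through the \emph{wild set} $\fw(X)$, which consists of the points all of whose neighborhoods contain a loop that is essential in $X$. Put $\fw^0(X)=X$ and $\fw^{j+1}(X)=\fw(\fw^j(X))$. The space $X$ is \emph{$\fw$-stable} if all of these sets are locally path-connected, and its \emph{wildness rank} $\rk(X)$ is the least $n$ with $\fw^n(X)=\emptyset$, or $\infty$ if there is none. In the $\fw$-stable case they show that $2n-2\leq\tc(X)\leq 2n$, where $n=\rk(X)$. For $k$ robots we obtain the following.

\begin{theorem}\label{main3}
Let $X$ be a one-dimensional Peano continuum other than an arc or a circle. If $\rk(X)=\infty$, then $\cat(\Conf_k(X))=\tc(\Conf_k(X))=\infty$. If $X$ is $\fw$-stable of finite rank and $r$ is the least integer for which $\fw^r(X)$ is a finite set, then
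\[k(r-1)\leq\cat(\Conf_k(X))\leq kr,\qquad 2k(r-1)\leq\tc(\Conf_k(X))\leq 2kr.\]
Both upper bounds are attained if $k\geq 2$ and $\fw^{r-1}(X)$ contains $k$ pairwise disjoint simple closed curves.
\end{theorem}

For comparison, a finite connected graph $G$ with $m\geq 2$ vertices of degree at least three has $\tc(\Conf_k(G))=2m$ for all $k\geq 2m$. This was conjectured by Farber \cite{Farber} and proved by Knudsen \cite{Knudsen}.

In Section 2 we introduce a class of model spaces and prove that they are aspherical. Section 3 contains the approximation theorem. In Section 4 we combine the two to prove Theorems \ref{main1} and \ref{main2}. Section 5 is devoted to Theorem \ref{main3} and to examples.

\section{Configuration spaces of surfaces with attached graphs}

All spaces are Hausdorff. Surfaces are second countable and may have boundary, and $\Int\Sigma$ means $\Sigma\backslash\partial\Sigma$. Graphs are finite and simplicial, and their \emph{cells} are their vertices and closed edges. Spaces need not be connected or non-empty, and statements about homotopy groups refer to all basepoints. We will use the standard facts about graphs of spaces in the following form.

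\begin{lemma}\label{graphofspaces}
Let $Y$ be obtained from a finite disjoint union of spaces $Y_v$ by attaching finitely many cylinders $Y_e\times[0,1]$ along $\pi_1$-injective maps of their ends. Assume that all $Y_v$ and $Y_e$ are aspherical.
\begin{enumerate}
\item $Y$ is aspherical.
\item If the fundamental groups of the $Y_v$ are torsion-free, so are those of $Y$.
\item If $Y'$ is the union of some of the $Y_v$ and some of the cylinders that join them, then $Y'\to Y$ is $\pi_1$-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing each $Y_v$ and $Y_e$ by the realization of its singular complex does not change the weak homotopy types of the double mapping cylinders $Y$ and $Y'$. After splitting these complexes into components, we have a possibly infinite graph of connected aspherical CW-complexes with injective edge homomorphisms. Now (1) is \cite[Theorem 1B.11]{Hatcher}. Statements (2) and (3) follow from the normal form theorem for graphs of groups \cite{ScottWall}.
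\end{proof}

\begin{definition}
An \emph{extension} of a surface $\Sigma$ is a graph $\Gamma$ together with an identification of a set $V$ of its vertices with a subset of $\partial\Sigma$. The points of $V$ are called \emph{gates}. We write $Q(\Gamma)$ for the subspace $\Int\Sigma\cup\Gamma$ of $\Sigma\cup_V\Gamma$.
\end{definition}

\begin{definition}\label{modeldef}
Let $\Sigma$ be a surface with no component homeomorphic to $S^2$ or $\bbr P^2$. Let $\Gamma_1,\dots,\Gamma_k$ be extensions of $\Sigma$ whose sets of gates $V_1,\dots,V_k\subseteq\partial\Sigma$ are pairwise disjoint. For $i<j$, let $R_{ij}$ be a subcomplex of the product cell complex $\Gamma_i\times\Gamma_j$ that contains $V_i\times\Gamma_j$ and $\Gamma_i\times V_j$. The associated \emph{model space} is the set $C$ of all $x\in Q(\Gamma_1)\times\dots\times Q(\Gamma_k)$ such that, for all $i<j$,
\begin{enumerate}
\item $x_i\neq x_j$ if both points lie in $\Int\Sigma$;
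\item $(x_i,x_j)\in R_{ij}$ if $x_i\in\Gamma_i$ and $x_j\in\Gamma_j$.
\end{enumerate}
A \emph{submodel} of $C$ is a subspace $C\cap\prod_iQ(\Gamma_i')$, where $\Gamma_i'\subseteq\Gamma_i$ are subgraphs containing $V_i$. It is again a model space.
\end{definition}

Thus the robots share the surface, but each has its own graph and its own gates. The next proof combines Ghrist's graph-of-spaces approach \cite{Ghrist} with the fibration of Fadell and Neuwirth \cite{FN}.

\begin{theorem}\label{modeltheorem}
Every model space is aspherical and has torsion-free fundamental groups. The inclusion of every submodel is $\pi_1$-injective.
\end{theorem}

\begin{proof}
We prove both statements by induction on $k$, for all $\Sigma$ at once. For $k=0$ the model space is a point. Let $k\geq 1$, and let $D$ be the model space of the robots $2,\dots,k$. Put
\[E=\{x\in C\mid x_1\in\Int\Sigma\cup V_1\},\qquad E^\circ=\{x\in C\mid x_1\in\Int\Sigma\}.\]

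The first coordinate $E^\circ\to\Int\Sigma$ is locally trivial. Indeed, a point $y_0$ can be moved to each nearby point $y$ by a homeomorphism that is supported in a small disk in $\Int\Sigma$ and depends continuously on $y$. Such homeomorphisms extend by the identity over all the graphs and preserve the conditions in Definition \ref{modeldef}. The fibre over $y$ is a model space of $k-1$ robots for the surface $\Sigma\backslash\{y\}$. The base and the fibres are aspherical with torsion-free fundamental groups, so the long exact sequence gives the same for $E^\circ$.

Choose an isotopy of embeddings $\phi_t\colon\Sigma\to\Sigma$ that starts at the identity and pushes $V_1$ into $\Int\Sigma$ for all $t>0$. We take it to be supported in small half-disks around $V_1$ that miss all other gates. Apply $\phi_t$ to $x_1$ and to all other coordinates that lie in $\Int\Sigma$. This deforms $E$ into $E^\circ$ and keeps $E^\circ$ inside itself. Hence $E\simeq E^\circ$.

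For a cell $\sigma$ of $\Gamma_1$ and $j\geq 2$, the set $\Gamma_j^\sigma=\{y\in\Gamma_j\mid\sigma\times\{y\}\subseteq R_{1j}\}$ is a subgraph containing $V_j$. Let $D_\sigma$ be the corresponding submodel of $D$. If $x_1$ lies in the relative interior of $\sigma$, then $x\in C$ if and only if $(x_2,\dots,x_k)\in D_\sigma$. Therefore $C$ is the union of the finitely many closed subspaces $E$ and $\sigma\times D_\sigma$. This presents $C$ as in Lemma \ref{graphofspaces}. The vertex spaces are $E$ and the spaces $D_v$ for vertices $v\notin V_1$, and there is a cylinder $e\times D_e$ for each edge $e$.

We check that the attaching maps are $\pi_1$-injective. If $v$ is an endpoint of $e$, then $D_e$ is a submodel of $D_v$, and $D_e\to D_v$ is $\pi_1$-injective by induction. If $v\in V_1$, then $D_v=D$, and this map is followed by the inclusion $\{v\}\times D\to E$. That inclusion has a left inverse, which forgets the first robot. Lemma \ref{graphofspaces}(1) and (2) now give the first statement.

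By Lemma \ref{graphofspaces}(3), replacing $\Gamma_1$ by a subgraph containing $V_1$ gives a $\pi_1$-injective inclusion. The same argument applies to any other robot and to any model space of $k$ robots. Since every submodel is reached by shrinking one graph at a time, the second statement follows.
\end{proof}

\section{One-dimensional spaces and subsets of surfaces}

Dimension means covering dimension, and we use the basic results of \cite{Engelking} freely. We say that a space is of \emph{type I} if it has dimension at most one. It is of \emph{type II} if it is given as a subset of a connected surface $M$ whose universal cover is $\bbr^2$. Every space in Theorem \ref{main1} is of one of these types: attach an open collar to $\partial M$, or delete a point of $M\backslash X$ if $M$ is $S^2$ or $\bbr P^2$. A continuous image of a compact metrizable space in a space of either type is compact, metrizable, and of the same type.

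Spaces of type I and subsets of the plane are aspherical \cite{CF1,CCZ}. A space of type II is covered by a subset of the plane, so it is aspherical as well.

\begin{definition}
A subspace $U\subseteq A$ is \emph{incompressible} if it is aspherical and its inclusion is $\pi_1$-injective. A map is \emph{$\pi_1$-trivial} if it sends every loop to an inessential loop.
\end{definition}

Suppose that $U$ is incompressible and that a $\pi_1$-trivial map from a finite connected CW-complex to $A$ has its image in $U$. Then the map is null-homotopic in $U$, as one sees by constructing the null-homotopy cell by cell.

\begin{lemma}\label{incompressible}
\begin{enumerate}
\item Every subspace of a compact metrizable space of type I is incompressible.
\item If $A\subseteq M$ is of type II and $O\subseteq M$ is an open set with simply connected components, then $A\cap O$ is incompressible in $A$.
\end{enumerate}
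\end{lemma}

\begin{proof}
The subspaces in question are of type I or II, hence aspherical. In (1), $\pi_1$-injectivity is \cite[Corollary 3.3]{CC}. For (2) we use \cite[Lemma 13]{FZ}: if a loop $\alpha$ contracts in a set $B\subseteq\bbr^2$, then it contracts in $B\cap I(\alpha)$, where $I(\alpha)$ is the union of the image of $\alpha$ and its bounded complementary components. Given a loop in $A\cap O$ that contracts in $A$, lift the contraction to $\bbr^2$. The lifted loop $\alpha$ lies in a component of the preimage of $O$. This component is simply connected, so it contains $I(\alpha)$. Apply the quoted result to the preimage $B$ of $A$ and project to $M$.
\end{proof}

The next two lemmas allow us to cut a map into pieces and to replace small pieces by trees.

\begin{lemma}\label{cutting}
Let $N$ be a compact smooth manifold, and let $f\colon N\to A$ be $\pi_1$-trivial and locally constant on $\partial N$. Suppose that $f(N)\subseteq U_0\cup U_1$, where $U_0,U_1$ are open in $A$ and $U_0\cap U_1$ is incompressible. Then there is a closed hypersurface $H\subseteq\Int N$ that divides $N$ into compact submanifolds $N_0,N_1$ with $N_0\cap N_1=H$, and there is a map $f'$ such that
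\begin{enumerate}
\item $f'(N_0)\subseteq U_0$, $f'(N_1)\subseteq U_1$, and $f'$ is locally constant on $H$;
\item $f\simeq f'$ rel $\partial N$ by a homotopy whose non-constant tracks lie in $U_0\cap U_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_1=N\backslash f^{-1}(U_0)$. Each component of $\partial N$ lies in $B_1$ or misses it. Let $B_0$ be the union of $N\backslash f^{-1}(U_1)$ and the components of $\partial N$ that miss $B_1$. These are disjoint closed sets, so there is a smooth function $\phi\colon N\to[0,1]$ equal to $j$ on $B_j$. For a regular value $t\in(0,1)$, put $H=\phi^{-1}(t)$, $N_0=\phi^{-1}[0,t]$ and $N_1=\phi^{-1}[t,1]$. Then $f(N_j)\subseteq U_j$, and $f$ maps a bicollar $H\times[-1,1]\subseteq\Int N$ into $U_0\cap U_1$. On each component of $H$, the map $f$ is null-homotopic in $U_0\cap U_1$. Extend these homotopies over the bicollar, inside $U_0\cap U_1$ and rel $H\times\{\pm1\}$.
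\end{proof}

\begin{lemma}\label{tree}
Let $N$ be a compact connected smooth manifold with boundary components $H_1,\dots,H_m$. Let $T$ be the cone on $m$ points $t_1,\dots,t_m$ (a point if $m=0$). Suppose that $f\colon N\to A$ is $\pi_1$-trivial, is constant on each $H_j$, and has its image in an incompressible subspace $U$. Then $f$ is homotopic in $U$, rel $\partial N$, to a composition $N\to T\to U$ whose first map sends $H_j$ to $t_j$.
\end{lemma}

\begin{proof}
Collapse each $H_j$ to a separate point $t_j$ to obtain a CW-complex $\widehat N$. Since the $H_j$ are connected, $\pi_1(N)\to\pi_1(\widehat N)$ is onto. The induced map $\widehat N\to U$ is therefore null-homotopic and extends over the cone on $\widehat N$. This cone strongly deformation retracts onto its contractible subcomplex $T$. Composing the deformation with the extension gives the homotopy.
\end{proof}

An \emph{$\varepsilon$-homotopy} is one whose tracks have diameter less than $\varepsilon$. In the following theorem it is essential that $\Sigma$ does not depend on $f$.

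\begin{theorem}\label{approximation}
Let $A$ be a compact metric space of type I or II and let $\varepsilon>0$. There is a compact surface $\Sigma\subseteq A$, with no component homeomorphic to $S^2$ or $\bbr P^2$, that has the following property. For every closed smooth manifold $K$, every $\pi_1$-trivial map $f\colon K\to A$, and every finite set $\Phi\subseteq\partial\Sigma$, there are an extension $\Gamma$ of $\Sigma$ with gates $V\subseteq\partial\Sigma\backslash\Phi$ and maps
\[K\xrightarrow{\ h\ }Q(\Gamma)\xrightarrow{\ g\ }A\]
such that
\begin{enumerate}
\item $g$ is the inclusion on $\Int\Sigma\cup V$, and $g(\Gamma\backslash V)\cap\Sigma=\emptyset$;
\item $g\circ h$ is $\varepsilon$-homotopic to $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ is of type I, take $\Sigma=\emptyset$. Since $\dim A\leq 1$, we can write $A=U_0\cup U_1$, where each $U_j$ is a finite union of disjoint open sets of diameter less than $\varepsilon/2$. Apply Lemma \ref{cutting}, and then apply Lemma \ref{tree} to each component of $N_0$ and $N_1$, inside the small open set containing its image. Every component of $H$ corresponds to a leaf in two of the resulting trees. Identifying these pairs of leaves gives $\Gamma$, $h$ and $g$.

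Now let $A\subseteq M$ be of type II. Since $A$ is compact, we may assume that its metric comes from $M$. Put $\delta=\varepsilon/10$, and choose a locally finite triangulation of $M$ whose triangles have diameter less than $\delta$.

\textbf{Step 1: The surface.} Call a closed triangle \emph{solid} if it is contained in $A$. There are finitely many solid triangles. Let $P$ be their union with the $1$-skeleton of $M$. Because $A$ is closed, every other triangle has an interior point outside $A$. Delete one such point from each non-solid triangle. What remains is an open set $M'\supseteq A$, and radial projection gives a retraction $q\colon M'\to P$. For an open set $W\subseteq P$, write
\[W^*=A\cap q^{-1}(W).\]
The set $q^{-1}(W)$ is open in $M$ and deformation retracts onto $W$. By Lemma \ref{incompressible}, \emph{$W^*$ is incompressible whenever the components of $W$ are contractible.}

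Let $\Lambda$ be the union of the edges of the non-solid triangles, and put $\Omega=P\backslash\Lambda$. This is the complement in $M$ of the non-solid triangles. Hence $\Omega$ is open in $M$ and $\Omega^*=\Omega\subseteq A$. Define $\lambda\colon P\to[0,1]$ to be linear on the simplices of the barycentric subdivision, with value $0$ at its vertices in $\Lambda$ and value $1$ at its other vertices. Then $\lambda^{-1}(0)=\Lambda$. The set
\[\Sigma=\lambda^{-1}[1/2,1]\subseteq\Omega\]
is a regular neighborhood of the finite complex $\lambda^{-1}(1)$, so it is a compact surface. No component is $S^2$ or $\bbr P^2$, because $M$ is neither. The straight segments from $\lambda^{-1}(0)$ to $\lambda^{-1}(1)$ within these simplices identify $\lambda^{-1}(0,1)$ with $\partial\Sigma\times(0,1)$.

\textbf{Step 2: Cutting off the vertices and edges of $\Lambda$.} For the vertices $v$ of $\Lambda$ in the original triangulation, choose pairwise disjoint small open conical neighborhoods $O_v$ in $P\backslash\Sigma$. Put
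\[W_0=P\backslash\{\text{vertices of }\Lambda\},\qquad W_1=\bigcup_vO_v.\]
Each $v$ belongs to a non-solid triangle. Its link in $P$ is thus a proper subcomplex of a circle, that is, a disjoint union of arcs and points. It follows that the components of $W_0\cap W_1$ are contractible. Apply Lemma \ref{cutting} to $W_0^*$ and $W_1^*$ to obtain a decomposition $K=N_0\cup N_1$. Here and below we keep the name $f$ for the deformed map.

An edge $e$ of $\Lambda$ lies in at most one solid triangle. Let $O_e$ consist of the open edge and, if there is such a triangle, the interior of a thin triangle inside it with base $e$. We choose the sets $O_e$ pairwise disjoint and disjoint from $\Sigma$. They are contractible and open in $P$. If $W_2$ is their union, then $W_0=\Omega\cup W_2$, and $\Omega\cap W_2$ is a disjoint union of open triangles. We may therefore apply Lemma \ref{cutting} again, to $f|_{N_0}$ and the sets $\Omega$ and $W_2^*$.

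We have now cut $K$ along a closed hypersurface on which $f$ is locally constant. The pieces form a compact submanifold $K_\Omega$, which is mapped into $\Omega$, and finitely many connected \emph{small pieces}, each mapped into a single $O_v^*$ or $O_e^*$. Every component of the hypersurface bounds at least one small piece. The sets $O_v^*$ and $O_e^*$ are incompressible, miss $\Sigma$, and have diameter less than $2\delta$. In particular, both deformations were $2\delta$-homotopies.

\textbf{Step 3: The graph.} Apply Lemma \ref{tree} to each small piece, and glue the trees along leaves that correspond to common boundary components. After this third $2\delta$-homotopy, the restriction of $f$ to the union of the small pieces factors through a map $\Gamma_0\to A\backslash\Sigma$, where $\Gamma_0$ is a graph. Each component $H_\alpha$ of $\partial K_\Omega$ is sent to a vertex $t_\alpha$ of $\Gamma_0$. Its image $a_\alpha=f(H_\alpha)$ lies in $\Omega\backslash\Sigma$.

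\textbf{Step 4: The gates.} Sliding along the segments from Step 1 is a $\delta$-homotopy from the identity of $\Omega$ to a retraction $\rho\colon\Omega\to\lambda^{-1}[3/4,1]$. Choose thin collars $H_\alpha\times[0,1]$ in $K_\Omega$. After an arbitrarily small homotopy rel $\partial K_\Omega$, we may assume that $f$ is constant on each collar. Apply the sliding homotopy on the rest of $K_\Omega$, and fill each collar with the track of $a_\alpha$. The result is $2\delta$-homotopic to $f|_{K_\Omega}$ rel $\partial K_\Omega$. On $H_\alpha\times[0,1]$ it is the projection to $[0,1]$ followed by a path $\gamma_\alpha$ from $a_\alpha$ to $\rho(a_\alpha)$. It maps the rest of $K_\Omega$ into $\Int\Sigma$.

In the product $\partial\Sigma\times(0,1)$, perturb the first coordinates of the paths $\gamma_\alpha$ by $\delta$-homotopies rel endpoints. We can arrange that they cross $\partial\Sigma$ at distinct points $b_\alpha\notin\Phi$, and each still crosses it exactly once. Let $\Gamma$ be $\Gamma_0$ with a new edge from each $t_\alpha$ to a new vertex, which we identify with $b_\alpha$. Let $g$ map this edge along the initial part of $\gamma_\alpha$, and let $g$ be the inclusion on $\Int\Sigma$. With $V=\{b_\alpha\}_\alpha$, condition (1) holds and the deformed map factors as $g\circ h$. The tracks of the combined homotopy have diameter less than $9\delta<\varepsilon$.
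\end{proof}

\section{Asphericity and braid groups}

We now apply Theorem \ref{approximation} to all of the robots.

\begin{proposition}\label{factorization}
Let $X$ be of type I or II and let $K$ be a closed connected smooth manifold. If the coordinates $f_i\colon K\to X$ of a map $f\colon K\to\Conf_k(X)$ are $\pi_1$-trivial, then $f$ is homotopic to a map that factors through a model space.
\end{proposition}

\begin{proof}
Choose finitely many loops that generate $\pi_1(K)$. Let $A\subseteq X$ be the union of the sets $f_i(K)$ and of singular disks that fill the images of these loops under the maps $f_i$. Then $A$ is compact and metrizable, say with metric $d$, and the maps $f_i\colon K\to A$ are $\pi_1$-trivial. Choose $\varepsilon>0$ with $d(f_i(z),f_j(z))\geq 3\varepsilon$ for all $z\in K$ and $i\neq j$.

Take $\Sigma$ from Theorem \ref{approximation}, and apply that theorem to $f_1,\dots,f_k$ in turn, each time letting $\Phi$ be the set of gates already used. We obtain extensions $\Gamma_i$ with pairwise disjoint sets of gates $V_i$, and maps $h_i$ and $g_i$. The $k$ homotopies together form a homotopy in $\Conf_k(A)$ from $f$ to $(g_1h_1,\dots,g_kh_k)$, and
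\begin{equation}\label{separation}
d(g_ih_i(z),g_jh_j(z))>\varepsilon\qquad(z\in K,\ i\neq j).
\end{equation}

Subdivide the graphs so that the image of each edge has diameter less than $\varepsilon/2$. As in the discretization of \cite{Abrams}, let $R_{ij}$ be the union of the products $\sigma\times\tau\subseteq\Gamma_i\times\Gamma_j$ of cells with $g_i(\sigma)\cap g_j(\tau)=\emptyset$. Since $g_j(\Gamma_j)\cap\Sigma=V_j$ misses $V_i$, we have $V_i\times\Gamma_j\subseteq R_{ij}$. Likewise $\Gamma_i\times V_j\subseteq R_{ij}$. These data define a model space $C$.

By \eqref{separation}, $(h_1,\dots,h_k)$ maps $K$ into $C$. Finally, $g_1\times\dots\times g_k$ maps $C$ into $\Conf_k(A)$. For two robots in $\Int\Sigma$, or two robots in their graphs, this follows from Definition \ref{modeldef}. For one robot of each kind it holds because $g_j(\Gamma_j)$ misses $\Int\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
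For $n\geq 2$, Proposition \ref{factorization} applies to every map $S^n\to\Conf_k(X)$. Such a map is null-homotopic by Theorem \ref{modeltheorem}, so $\Conf_k(X)$ is aspherical. The symmetric group acts freely on this Hausdorff space. Hence $\Conf_k(X)\to\UConf_k(X)$ is a covering map, and $\UConf_k(X)$ is aspherical too.
\end{proof}

For a finite-dimensional CW-complex, asphericity excludes torsion at once. Our spaces need not have the homotopy type of a CW-complex, so a further argument is required.

\begin{proof}[Proof of Theorem \ref{main2}]
One-dimensional metrizable continua and proper compact subsets of connected surfaces have locally free fundamental groups, by \cite{CF2} and \cite[Corollary 7]{FZ}. Closed aspherical surfaces have torsion-free fundamental groups. Since a null-homotopy of a power of a loop takes place in a metrizable continuum, the fundamental groups of $X$ are torsion-free.

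Suppose that a braid $\beta$ has prime order $p$. Let $L=S^n/(\bbz/p)$ be a lens space of odd dimension $n>5k$. By Theorem \ref{main1}, there is a map $L\to\UConf_k(X)$ that sends a generator of $\pi_1(L)$ to $\beta$.

If $\beta$ induces the trivial permutation, this map lifts to $\Conf_k(X)$. By the first paragraph, the coordinates of the lift are $\pi_1$-trivial. Proposition \ref{factorization} and Theorem \ref{modeltheorem} show that the induced homomorphism on $\pi_1(L)$ factors through a torsion-free group. Thus $\beta=1$, a contradiction.

Otherwise, the permutation generates a group $G\cong\bbz/p$, and the map lifts to a $G$-equivariant map $S^n\to\Conf_k(X)$. Its coordinates take values in a compact metrizable space of dimension at most two, which embeds in $\bbr^5$. We obtain an equivariant map $S^n\to\Conf_k(\bbr^5)$. The classifying map $L\to BG$ therefore factors, up to homotopy, through the $5k$-dimensional manifold $\Conf_k(\bbr^5)/G$. This is impossible, because the classifying map is non-zero on $H^n(-;\bbz/p)$.
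\end{proof}

\begin{remark}
For $X$ of type I, the proof of Theorem \ref{main1} applies to every space of the form $\{x\in X^k\mid(x_i,x_j)\in O_{ij}\text{ for }i<j\}$, where the sets $O_{ij}\subseteq X\times X$ are open. One takes $\varepsilon$ sufficiently small and lets $R_{ij}$ consist of the products of cells that are mapped into $O_{ij}$. In particular, asphericity persists when the robots in a one-dimensional metric space must stay more than a given distance apart.
\end{remark}

\begin{example}
Let $X\subseteq\bbr^3$ be a disk with an arc attached at its center. This contractible $2$-complex does not embed in a surface, so its braid groups contain the symmetric groups \cite[Theorem 1.2]{AnPark}. For $k\geq 2$, the finite-dimensional polyhedron $\UConf_k(X)$ is therefore not aspherical. Hence neither theorem extends to aspherical two-dimensional spaces.
\end{example}

\section{Topological complexity of configuration spaces}

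We use the definitions of \cite[Section 2]{BP}. A subset of a path-connected space $U$ is \emph{categorical} if its inclusion is null-homotopic. A subset of $U\times U$ \emph{admits a motion plan} if the two projections to $U$ are homotopic on it. Then $\cat(U)$ is the least $m$ for which there are closed sets $\emptyset=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_m=U$ with categorical differences $F_j\backslash F_{j-1}$. The number $\tc(U)$ is defined in the same way, from filtrations of $U\times U$ whose differences admit motion plans. By \cite[Theorems 2.3 and 2.4]{BP}, we have $\tc(U)\leq 2\,\cat(U)$, and the $n$-torus has category $n$.

In this section, $X$ is a one-dimensional Peano continuum other than an arc or a circle. It contains a triod, so any two configurations lie in a finite tree in $X$ that has a branch point. Hence $\Conf_k(X)$ is path-connected. We will use three standard facts.
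\begin{enumerate}
\item[(a)] Each point of a Peano continuum has arbitrarily small neighborhoods that are Peano continua \cite[Chapter VIII]{Nadler}.
\item[(b)] Each Peano subcontinuum of $X$ is a retract of $X$ (see \cite[Lemma 3.4]{BP}).
\item[(c)] A compact zero-dimensional subset $Z$ of a Peano continuum $N$ is categorical in $N$. Indeed, the cone on $Z$ is one-dimensional, and maps to $N$ extend from closed subsets of one-dimensional compacta \cite[\S 53]{Kuratowski}.
\end{enumerate}

\begin{lemma}\label{depth}
Assume that $X$ is $\fw$-stable of finite rank and $r$ is as in Theorem \ref{main3}, or that $\dim\fw(X)\leq 0$ and $r=1$. Then there is an upper semicontinuous function $\ell\colon X\to\{0,\dots,r\}$ such that $\dim\ell^{-1}(r)\leq 0$ and $\ell^{-1}(j)$ is categorical in $X$ for $j<r$.
\end{lemma}

\begin{proof}
In the first case $1\leq r\leq\rk(X)$. By \cite[Lemma 4.16]{BP}, there are closed sets $X=Y_0\supseteq\dots\supseteq Y_{r-1}=Y$ such that each $Y_j\backslash Y_{j+1}$ is a topological sum of contractible sets, $Y$ is a finite disjoint union of Peano continua, and $\fw(Y)=\fw^r(X)$. In the second case put $Y=X$.

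By (a) and Lemma \ref{incompressible}, each point of $Y\backslash\fw(Y)$ has a neighborhood in $Y\backslash\fw(Y)$ that is a Peano continuum without simple closed curves. This neighborhood is a dendrite, so it is contractible. Choose a countable locally finite open cover $\{O_i\}$ of $Y\backslash\fw(Y)$ such that each $O_i$ lies in one of these dendrites and $\dim\partial O_i\leq 0$. The set $Z=\fw(Y)\cup\bigcup_i\partial O_i$ is closed, and $\dim Z\leq 0$ by the countable sum theorem. Its complement in $Y$ is the disjoint union of the open sets $O_i\backslash(Z\cup\bigcup_{j<i}\overline{O_j})$, so it is categorical in $X$. Put $\ell=j$ on $Y_j\backslash Y_{j+1}$ for $j\leq r-2$, $\ell=r-1$ on $Y\backslash Z$, and $\ell=r$ on $Z$.
\end{proof}

A product filtration of $X^k$ need not restrict to a categorical filtration of $\Conf_k(X)$, since the contractions may create collisions. We will cut $X$ more and more finely as the robots approach one another.

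\begin{proposition}\label{upper}
If $\ell$ is as in Lemma \ref{depth}, then $\cat(U)\leq kr$ for every path-connected open set $U\subseteq X^k$.
\end{proposition}

\begin{proof}
Let $Z_0=\ell^{-1}(r)$. For $s\geq 1$, choose a finite cover of $X$ by open sets of diameter less than $1/s$ whose boundaries have dimension at most zero. Let $Z_s$ be the union of $Z_{s-1}$ and these boundaries. Partition $X\backslash Z_s$ into finitely many open sets and $Z_s$ into finitely many closed sets, all of diameter less than $1/s$. We call them the \emph{$s$-rooms} and \emph{$s$-walls}, respectively. Define $\ell_s=r$ on $Z_s$ and $\ell_s=\ell$ elsewhere. These functions are upper semicontinuous, $\ell_s\leq\ell_{s+1}$, and $\ell_s^{-1}(r)=Z_s$.

The \emph{star} of a room is the room itself. The star of an $s$-wall is its union with all $s$-rooms whose closures meet it. Stars are open and have diameter at most $3/s$. An \emph{$s$-box} is a product of $k$ sets, each an $s$-room or an $s$-wall, and its star is the product of their stars. Let $U_s$ be the union of those stars of $s$-boxes that are contained in some product $N_1\times\dots\times N_k\subseteq U$ of Peano subcontinua. Then $U_s$ is open and is a union of $s$-boxes. By (a), the sets $U_s$ cover $U$. Define
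\[s(x)=\min\{s\mid x\in U_s\},\qquad\mu(x)=\sum_{i=1}^k\ell_{s(x)}(x_i)\in\{0,\dots,kr\}.\]

Fix $x\in U$. For all $y$ sufficiently close to $x$, the number $s=s(y)$ is at most $s(x)$, and
\[\ell_s(y_i)\leq\ell_s(x_i)\leq\ell_{s(x)}(x_i)\qquad(1\leq i\leq k).\]
Here we use that only finitely many values of $s$ are possible. Thus $\mu$ is upper semicontinuous. If moreover $\mu(y)=\mu(x)$, then all of these inequalities are equalities, so $y_i\in Z_s$ exactly when $x_i\in Z_s$. Rooms are open in $X$ and walls are open in $Z_s$. Hence, for $y$ close enough, $x$ and $y$ lie in the same $s$-box. This box is contained in $U_s$, which forces $s=s(x)$.

Consequently, each level set of $\mu$ is a topological sum of sets $B$ on which the number $s=s(x)$, the $s$-box of $x$, and the numbers $\ell_s(x_i)$ are constant. The box lies in a product $N_1\times\dots\times N_k\subseteq U$ of Peano continua. The $i$-th projection of $B$ lies either in a wall or in a set $\ell^{-1}(j)$ with $j<r$. It is categorical in $N_i$, by (c) in the first case and by (b) in the second. So $B$ is categorical in $U$. Since $U$ is path-connected, the whole level set is categorical. The closed sets $F_j=\{x\mid\mu(x)\geq kr-j\}$ give the required filtration.
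\end{proof}

The first half of the next proof adapts the argument of \cite[Lemmas 5.3 and 5.4]{BP} to several robots.

\begin{lemma}\label{lower}
If $\fw^n(X)$ has at least $k$ points, then $\tc(\Conf_k(X))\geq 2kn$. If $k\geq 2$ and $\fw^n(X)$ contains $k$ pairwise disjoint simple closed curves, then $\tc(\Conf_k(X))\geq 2k(n+1)$.
\end{lemma}

\begin{proof}
Put $U=\Conf_k(X)$. Let $F_0\subseteq\dots\subseteq F_m=U\times U$ be a closed filtration whose differences admit motion plans, and set $F_t=\emptyset$ for $t<0$. For a tuple $a=(a_1,\dots,a_{2k})$ of non-negative integers with sum $|a|$, let
\[W_a=(U\times U)\cap\prod_{j=1}^{2k}\fw^{a_j}(X).\]
We show by induction on $|a|$ that $W_a\subseteq F_{m-|a|}$. This is clear for $a=0$. Suppose that $W_a\subseteq F_t$, that $a'$ is obtained by increasing $a_j$ by one, and that there is a point $z\in W_{a'}\backslash F_{t-1}$. Arbitrarily close to $z_j$ there are essential loops in $\fw^{a_j}(X)$, and they are essential in $X$ by Lemma \ref{incompressible}. Replacing $z_j$ by such a loop gives a loop in $W_a\backslash F_{t-1}\subseteq F_t\backslash F_{t-1}$. One of its projections to $U$ is constant and the other is essential. This contradicts the existence of a motion plan. Hence
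\[\Conf_k(\fw^n(X))\times\Conf_k(\fw^n(X))\subseteq F_{m-2kn},\]
which proves the first statement.

For the second, index the curves $S_1,\dots,S_k$ modulo $k$. The $2k$-torus $T=\prod_iS_i\times\prod_iS_{i+1}$ lies in $F_{m-2kn}$. Since $\dim X=1$, there are maps $\theta_i\colon X\to S^1$ that restrict to a homeomorphism on $S_i$ and equal $1$ on the other curves. Define
\[\psi\colon U\to(S^1)^{2k},\qquad\psi(x)=\big(\theta_i(x_i),\theta_{i+1}(x_i)\big)_{i=1}^k,\]
and $\Psi(x,y)=\psi(x)\psi(y)^{-1}$. The map $\Psi$ is null-homotopic on every set that admits a motion plan. On $T$ it is the homeomorphism $(x,y)\mapsto(\theta_i(x_i),\theta_{i+1}(y_i)^{-1})_i$. The sets $T\cap F_j$ thus have differences that are categorical in $T$, and $m-2kn\geq\cat(T)=2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
A finite set has no wild points. So if $\rk(X)=\infty$, then every $\fw^n(X)$ is infinite, and Lemma \ref{lower} shows that $\tc$ is infinite. In the case of finite rank, Lemma \ref{depth} and Proposition \ref{upper} give $\cat(\Conf_k(X))\leq kr$, and Lemma \ref{lower} with $n=r-1$ gives the lower bounds for $\tc$. All remaining claims follow from $\tc\leq 2\,\cat$.
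\end{proof}

\begin{example}
Let $X_1$ be a chain of circles, with consecutive circles meeting in one point, that converges to a limit point. Obtain $X_{j+1}$ from $X_j$ by attaching a null sequence of circles along a countable dense set, as in \cite[Example 4.5]{BP}. Then $X_r$ is $\fw$-stable, $\fw^{r-1}(X_r)=X_1$, and $\fw^r(X_r)$ is a point. Theorem \ref{main3}, together with \cite{BP} for $k=1$, gives
\[\cat(\Conf_k(X_r))=kr,\qquad\tc(\Conf_k(X_r))=2kr\qquad(k,r\geq 1).\]
\end{example}

\begin{example}
Suppose that $\fw(X)$ is infinite and zero-dimensional, for instance a Cantor set. Then $X$ is not $\fw$-stable, but Lemma \ref{depth} applies with $r=1$. Disjoint neighborhoods of $k$ wild points contain $k$ disjoint simple closed curves. Proposition \ref{upper} and Lemma \ref{lower} give $\cat(\Conf_k(X))=k$ and $\tc(\Conf_k(X))=2k$ for all $k\geq 2$.
\end{example}

\begin{remark}
Theorem \ref{main3} leaves the exact values open when $\fw^{r-1}(X)$ has fewer than $k$ disjoint simple closed curves. They cannot depend on the wild sets and cycles alone, since for trees they already depend on the number of branch points \cite{Farber}.
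\end{remark}

\end{document}
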